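\documentclass{amsart}
\usepackage{mathrsfs,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\ud}{\,{\rm d}}
\newcommand{\norm}[1]{\lVert {#1} \rVert}
\newcommand{\abs}[1]{\lvert {#1} \rvert}
\newcommand{\sprod}[2]{\langle {#1}, {#2} \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Uniform limit theorems for subordinate random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

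\begin{abstract}
Let $S^\psi$ be obtained from the simple random walk on $\ZZ^d$ by discrete subordination with an arbitrary non-linear Bernstein function $\psi$. We find a necessary and sufficient condition for its transition function to be asymptotic, uniformly on the whole lattice, to the heat kernel of the subordinate Brownian motion. With no condition on $\psi$, the asymptotic holds wherever the heat kernel is at least $e^{-o(\sqrt n)}$. For $\psi$ regularly varying of index in $(0,1)$, we also determine all centred walks of finite variance for which P\'olya's formula holds.
\end{abstract}

\maketitle

\section{Introduction}
A theorem of P\'olya \cite{polya}, extended to all dimensions by Blumenthal and Getoor \cite{bg}, says that the density of the isotropic $\alpha$-stable process in $\RR^d$, $0<\alpha<2$, is asymptotic to a constant multiple of $t\abs{x}^{-d-\alpha}$ when $t\abs{x}^{-\alpha}$ tends to zero. Bendikov \cite{b} deduced it from Bochner's subordination. Under hypotheses of regular variation, it was carried over to unimodal L\'evy processes in \cite{cgt}, and to the endpoints $\alpha=2$ and $\alpha=0$ in \cite{km} and \cite{grt}.

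Subordination in discrete time is due to Bendikov and Saloff-Coste \cite{bs}. Let $S$ be a centred irreducible random walk on $\ZZ^d$ with transition operator $P$ and covariance matrix $Q$, and put $\norm{x}^2=\sprod{Q^{-1}x}{x}$. Let
\begin{equation}\label{eq:psi}
\psi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\nu({\rm d}s),\qquad \psi(1)=1,\quad \nu\neq0,
\end{equation}
be a Bernstein function. The subordinate walk $S^\psi$ has the transition operator $I-\psi(I-P)$. We denote its transition function by $p_\psi(x,n)$.

Bendikov, Cygan and Trojan \cite{bct} studied $p_\psi$ for $S$ of finite range and $\psi$ regularly varying at zero of index $\alpha/2\in(0,1)$. They found its asymptotic when $n\psi(\norm{x}^{-2})\to\infty$. When $n\psi(\norm{x}^{-2})\to0$, they proved P\'olya's formula for an average of $p_\psi$ over one period of $S$. Later papers \cite{ms,cs,gt} give two-sided bounds under scaling conditions. There are also sharp local theorems for walks whose step distribution is assumed to have a regular local tail, see \cite{amv,berger,dds}.

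In this article we obtain exact asymptotics without averaging, in the whole range of $(x,n)$, and without regular variation or scaling of $\psi$. Let $(T_t)$ be the subordinator with Laplace exponent $\psi$, and set
\[
g(x,s)=\frac{e^{-\norm{x}^2/(2s)}}{(2\pi s)^{d/2}\sqrt{\det Q}},\qquad
q(x,t)=\EE\, g(x,1+T_t),\qquad j(x)=\int g(x,s)\,\nu({\rm d}s).
\]
Thus $j$ is the L\'evy density of the subordinate Brownian motion, and $q$ is its heat kernel up to a unit shift of the clock. The shift keeps $q(0,t)$ finite. Wherever we prove\footnote{Here $f\sim g$ means that $f/g$ tends to $1$.} $p_\psi\sim q$, it can be dropped for $x\ne0$, see Lemma \ref{lem:transfer}.

We state the first two results for the simple random walk. More general versions are proved in Section \ref{sec:asymp}.

\begin{maintheorem}\label{thm:A}
Let $S$ be the simple random walk and let $\psi$ be any function of the form \eqref{eq:psi}. Then
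\begin{equation}\label{eq:U}
\lim_{n\to\infty}\ \sup_{x\in\ZZ^d}\Big|\frac{p_\psi(x,n)}{q(x,n)}-1\Big|=0
\end{equation}
if and only if
\begin{equation}\label{eq:A1}
\lim_{\lambda\to0^+}\psi(\lambda)\log\lambda=0
\end{equation}
and
\begin{equation}\label{eq:A2}
\sup_{x\in\RR^d}\frac{q(x,2t)}{q(x,t)}\le e^{o(\sqrt t)},\qquad t\to\infty.
\end{equation}
If $j(x)\le Cj(2x)$ for $\norm{x}\ge1$, then \eqref{eq:A1} alone is necessary and sufficient, and it gives $p_\psi(x,n)\sim q(x,n)$ as $n+\norm{x}\to\infty$.
\end{maintheorem}

The last assertion applies to all the functions $\psi$ of \cite{bct}, and to every $\nu$ with a regularly varying density. In particular it reaches the indices $\alpha=0$ and $\alpha=2$. Remark \ref{rem:examples} shows that each of the two conditions can fail. Even then, the following is true.

\begin{maintheorem}\label{thm:B}
Let $S$ be the simple random walk and let $\psi$ be any function of the form \eqref{eq:psi}.
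\begin{enumerate}
\item If $n\to\infty$ and $\log q(x,n)=o(\sqrt n)$, then $p_\psi(x,n)\sim q(x,n)$.
\item If $\norm{x}\to\infty$ and $n\psi(\norm{x}^{-2})^2=o(\norm{x}^dj(x))$, then $p_\psi(x,n)\sim nj(x)$.
\end{enumerate}
\end{maintheorem}

In (1), $o(\sqrt n)$ cannot be replaced by $O(\sqrt n)$, see Remark \ref{rem:sharp}. The zone in (2) is the one found by Kim and Mimica \cite{km} for L\'evy processes under regular variation.

In Section \ref{sec:variance} we keep the hypothesis of \cite{bct} on $\psi$ and replace finite range by the exact condition on $S$.

\begin{maintheorem}\label{thm:C}
Let $S$ be centred, irreducible and of finite variance. Let $\psi$ vary regularly at zero with index $\alpha/2\in(0,1)$, and put $J(x)=\norm{x}^{-d}\psi(\norm{x}^{-2})$. The following are equivalent:
\begin{enumerate}
\item $p_\psi(x,n)\sim q(x,n)$ as $n+\norm{x}\to\infty$;
\item $p_\psi(x,n)\sim A_{d,\alpha}\,nJ(x)$ as $n\psi(\norm{x}^{-2})\to0$;
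\item $p_\psi(x,1)\sim A_{d,\alpha}J(x)$ as $\norm{x}\to\infty$;
\item as $x\to\infty$ in $\ZZ^d$,
\[
\int_1^{\norm{x}/2}\rho^{1-d}\psi(\rho^{-2})\,\PP\big(\norm{S_1-x}\le\rho\big)\ud\rho=o(J(x)).
\]
\end{enumerate}
\end{maintheorem}

The constant is
\[
A_{d,\alpha}=\alpha2^{\alpha/2-1}\pi^{-d/2-1}(\det Q)^{-1/2}\,
\Gamma\Big(\frac\alpha2\Big)\Gamma\Big(\frac{d+\alpha}2\Big)\sin\frac{\pi\alpha}2 .
\]
For the simple random walk this agrees with the formula in the introduction of \cite{bct}, where the averaging weights add up to $2$.

Our proofs have three ingredients. The discrete subordinator is written as $n$ plus a mixed Poisson variable, which removes the period. A counting argument upgrades the crude bound \eqref{eq:A2} to $q(x,t+\sqrt t)\sim q(x,t)$. Finally, we pass from Poisson time to discrete time by approximate monotonicity. This last device is a variant of de-Poissonization, see \cite{js,joh}. The role of square-root insensitivity and of the tail $e^{-\sqrt s}$ in random sampling is known from \cite{aks,fk,jm}. The implication from (3) to (2) in Theorem \ref{thm:C} is the usual one-big-jump argument, compare \cite{berger,dds}.

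\section{Preliminaries}
Positive constants $c,C$ may change from line to line. By $(N_t)$ we denote a Poisson process of rate one, independent of everything else. Asymptotic statements are proved along arbitrary sequences of arguments, and we pass to subsequences freely.

\subsection{Centred random walks}
Let $p(x,k)=\PP(S_k=x)$ and $p(x)=p(x,1)$. We write $S\in\scrS_2$ if $S$ is centred, irreducible and of finite variance. We write $S\in\scrS_3$ if, in addition, $\Lambda(\theta)=\EE e^{\sprod{\theta}{S_1}}$ is finite near zero, and $S\in\scrS_4$ if moreover all third moments of $S_1$ vanish. The walks of \cite{bct} belong to $\scrS_3$, and the simple random walk belongs to $\scrS_4$. With the class $\scrS_\kappa$ we associate the exponents
\[
(\beta,\delta,\gamma)=\big(\tfrac32,\tfrac12,\tfrac13\big)\ \text{ if }\kappa=3,\qquad
(\beta,\delta,\gamma)=\big(\tfrac43,\tfrac23,\tfrac12\big)\ \text{ if }\kappa=4 .
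\]
Note that $\delta=2-\beta=2\gamma/(1+\gamma)$.

Let $r$ be the period of $S$. There is a homomorphism $\iota$ of $\ZZ^d$ onto $\ZZ/r\ZZ$ such that $p(x,k)=0$ unless $k\equiv\iota(x)$. As $k\to\infty$ with $k\equiv\iota(x)$, the classical local limit theorems give
\begin{align}
p(x,k)&=rg(x,k)+o(k^{-d/2})&&\text{uniformly in $x$, if }S\in\scrS_2,\label{eq:llt2}\\
p(x,k)&\sim rg(x,k)&&\text{for }\norm{x}^\beta=o(k),\text{ if }S\in\scrS_\kappa,\ \kappa=3,4.\label{eq:llt}
\end{align}
For $r=1$ see \cite[Section 2.3, in particular Theorem 2.3.11]{ll}. The general case follows by applying these results to $(S_{rk})$ on the lattice $\ker\iota$ and adding fewer than $r$ steps. Put
\[
\varrho(x;n,v)=\PP(S_{n+N_v}=x),\qquad \varrho_v(x)=\varrho(x;0,v).
\]

\begin{lemma}\label{lem:llt}
Let $S\in\scrS_\kappa$, $\kappa\in\{3,4\}$, and $\epsilon>0$. For every sufficiently large $M$ there are $c,C$ such that, with $s=n+v$ and $s_0=M(1+\norm{x}^\beta)$,
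\begin{align*}
\abs{\varrho(x;n,v)-g(x,s)}&\le\epsilon g(x,s)&&\text{if }s\ge s_0\text{ and }v\ge M,\\
\varrho(x;n,v)&\le Ce^{-c\norm{x}^\delta}&&\text{if }s\le s_0 .
\end{align*}
\end{lemma}
\begin{proof}
Let $v\to\infty$ and $\norm{x}^\beta=o(s)$. Then $\norm{x}^2=o(s^{3/2})$. Hence $g(x,s)=e^{-o(\sqrt s)}$, and $g(x,s+y)=g(x,s)e^{o(\abs{y}/\sqrt s)}$ uniformly for $\abs{y}\le s/2$. The variable $Y=N_v-v$ satisfies $\PP(\abs{Y}>s/2)\le2e^{-cs}$ and $\EE e^{\abs{Y}/\sqrt s}\le C$. By \eqref{eq:llt},
\[
\varrho(x;n,v)/g(x,s)=r\,\PP\big(n+N_v\equiv\iota(x)\big)+o(1)\longrightarrow1 .
\]
This proves the first estimate. For small $\theta$ we have
\[
\varrho(x;n,v)\le e^{s(\Lambda(\theta)-1)-\sprod{\theta}{x}}\le e^{s\sprod{Q\theta}{\theta}-\sprod{\theta}{x}}.
\]
For large $x$, the choice $\theta=Q^{-1}x/(2s_0)$ gives the second estimate.
\end{proof}

\subsection{The discrete subordinator}
By \cite{bs}, $S^\psi_n$ has the law of $S_{\tau_n}$, where $\tau$ is a random walk independent of $S$ with
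\begin{equation}\label{eq:ck}
\PP(\tau_1=k)=b\,\mathbf 1_{\{k=1\}}+\frac1{k!}\int t^ke^{-t}\,\nu({\rm d}t),\qquad k\ge1 .
\end{equation}
Equivalently, $\EE z^{\tau_1}=1-\psi(1-z)$. For $x\neq0$ and $0<s\le1$, comparing Poisson weights gives
\begin{equation}\label{eq:onestep}
p_\psi(x,1)=bp(x)+\int\varrho_t(x)\,\nu({\rm d}t),\qquad p(x)\le e\varrho_1(x),\qquad \varrho_s(x)\le es\varrho_1(x).
\end{equation}

\begin{lemma}\label{lem:clock}
Let $W\ge0$ have an atom of mass $b$ at zero and the density $s\mapsto\int_{(s,\infty)}e^{s-t}\nu({\rm d}t)$ on $(0,\infty)$. Then $\tau_1$ has the law of $1+N_W$.
\end{lemma}
\begin{proof}
The total mass is $b+\int(1-e^{-t})\nu({\rm d}t)=\psi(1)=1$. Now compare \eqref{eq:ck} with
\[
\int_0^t e^{-s}\frac{s^{k-1}}{(k-1)!}\,e^{s-t}\ud s=\frac{t^ke^{-t}}{k!}.\qedhere
\]
\end{proof}

Let $V_n$ be the sum of $n$ independent copies of $W$. Define
\[
\sigma_n=n+V_n,\qquad h(x,n)=\EE\,g(x,\sigma_n),\qquad u(x,t)=\EE\,p_\psi(x,N_t).
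\]
The variables $\tau_{N_t}$ and $N_{T_t}$ have the same generating function. Together with Lemma \ref{lem:clock} this gives
\begin{equation}\label{eq:mix}
p_\psi(x,n)=\EE\,\varrho(x;n,V_n),\qquad u(x,t)=\EE\,\varrho(x;0,T_t).
\end{equation}
The lemma also shows that
\begin{equation}\label{eq:chi}
\EE e^{-\lambda W}=\frac{1-\psi(\lambda)}{1-\lambda}\quad(0\le\lambda<1),\qquad
\chi(\lambda):=-\log\EE e^{-\lambda\sigma_1}\sim\psi(\lambda)\quad(\lambda\to0),
\end{equation}
where we used that $\psi(\lambda)\ge\lambda$ on $[0,1]$.

\subsection{Estimates related to subordinators}
We shall often use the inequality
\begin{equation}\label{eq:gmono}
g(x,z+y)\ge(1+y/z)^{-d/2}g(x,z),\qquad z>0,\ y\ge0,
\end{equation}
and the decreasing function
\[
\omega(t)=\frac{q(0,t)}{g(0,1)}=\EE(1+T_t)^{-d/2}=\frac1{\Gamma(d/2)}\int_0^\infty\lambda^{d/2-1}e^{-\lambda-t\psi(\lambda)}\ud\lambda .
\]

\begin{lemma}\label{lem:basic}
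There is $K\in\NN$ such that, for $x\in\RR^d$, $k\in\NN$ and $0<\lambda\le1$,
\begin{gather}
q(x,t+s)\ge\omega(s)q(x,t),\qquad q(x,kt)\le k\,q(x/\sqrt k,t),\label{eq:q1}\\
\omega(t)\ge c\lambda^{d/2}e^{-t\psi(\lambda)},\qquad h(0,n)\ge c\,\omega(n)^K,\label{eq:q2}\\
q(x,t)\ge c\,e^{-\norm{x}^2/(2t)}\omega(t)\quad\text{for large }t.\label{eq:q3}
\end{gather}
In particular, $\log\omega(t)=o(t)$ and $\log h(0,n)=o(n)$. Condition \eqref{eq:A1} is equivalent to $\log\omega(t)=o(\sqrt t)$.
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{eq:gmono}. For the second, note that $g(x,1+s_1+\dots+s_k)\le g(x/\sqrt k,1+\max s_i)$. The third follows from $(1+z)^{-d/2}\ge c\lambda^{d/2}e^{-\lambda z}$. Choose $K$ with $\chi\le K\psi$ on $[0,1]$. As $\psi$ is increasing,
\[
h(0,n)\ge c\int_0^1\lambda^{d/2-1}e^{-Kn\psi(\lambda)}\ud\lambda\ge c\,\omega(Kn)\ge c\,\omega(n)^K .
\]
By strict concavity, $\PP(T_t\le t)\le e^{-t(\psi(1/2)-1/2)}=o(\omega(t))$. Restricting the expectation which defines $q$ to $\{T_t>t\}$ gives \eqref{eq:q3}.

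Under \eqref{eq:A1}, taking $\lambda=e^{-\epsilon\sqrt t}$ in \eqref{eq:q2} shows that $\log\omega(t)=o(\sqrt t)$. Conversely, $\omega(t)\le C\lambda^{d/2}+e^{-t\psi(\lambda)}$. For $t=\log(1/\lambda)/\psi(\lambda)$ this is at most $C\lambda^{1/2}$. So $\log\omega(t)=o(\sqrt t)$ forces $\log^2\lambda=o(t)$, which is \eqref{eq:A1}.
\end{proof}

\begin{lemma}\label{lem:polya}
For $\norm{x}\ge1$ and $n\ge1$,
\[
\abs{h(x,n)-nj(x)}+\abs{q(x,n)-nj(x)}\le Cn^2\norm{x}^{-d}\psi(\norm{x}^{-2})^2 .
\]
\end{lemma}
\begin{proof}
Put $\lambda=\norm{x}^{-2}$ and $f(s)=g(x,s)$, with $f=0$ on $(-\infty,0]$. Then $f(s)=\norm{x}^{-d}f_1(\lambda s)$, where $f_1$ is a fixed smooth function, bounded together with its derivatives. Hence
\[
\abs{f(s+s')-f(s)-f(s')}\le C\norm{x}^{-d}(\lambda s\wedge1)(\lambda s'\wedge1),\qquad s,s'\ge0,
\]
and by induction
\begin{equation}\label{eq:additive}
\Big|f\Big(\sum_is_i\Big)-\sum_if(s_i)\Big|\le C\norm{x}^{-d}\sum_{i<l}(\lambda s_i\wedge1)(\lambda s_l\wedge1).
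\end{equation}
Let $D=\sup\abs{f''}\le C\norm{x}^{-d}\psi(\lambda)^2$, so that $f(s)\le Ds^2$.

Apply \eqref{eq:additive} to the number $1$ and to the increments of $T$ over $k$ intervals of length $n/k$. We have $\EE(\lambda T_s\wedge1)\le2s\psi(\lambda)$, and $k\,\EE f(T_{n/k})\to nj(x)$ as $k\to\infty$. This gives the estimate for $q$.

Since $\EE(\lambda\sigma_1\wedge1)\le C\psi(\lambda)$, \eqref{eq:additive} gives the same bound for $h(x,n)-nh(x,1)$. Finally,
\[
h(x,1)=bf(1)+\int\int_0^tf(t+1-y)e^{-y}\ud y\,\nu({\rm d}t).
\]
For $t\le1$, both $f(t)$ and the inner integral are at most $4Dt$. For $t>1$, extending the inner integral to $(0,\infty)$ changes it by at most $D$. The extended integral differs from $f(t)$ by at most $D$, by Taylor's formula and $\int_0^\infty(1-y)e^{-y}\ud y=0$. Thus $\abs{h(x,1)-j(x)}\le CD$.
\end{proof}

\subsection{Poisson averages}
For a bounded non-negative sequence $f$, put $U_f(t)=\EE f(N_t)$. Since $\EE[f(N_t)z^{N_t}]=e^{t(z-1)}U_f(tz)$, as $t\to\infty$ we have
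\begin{equation}\label{eq:tilt}
\EE\big[f(N_t)e^{a(N_t-t)/\sqrt t}\big]=\big(e^{a^2/2}+o(1)\big)\,U_f\big(te^{a/\sqrt t}\big),
\end{equation}
uniformly in $f$ and locally uniformly in $a\in\RR$.

\begin{lemma}\label{lem:depo}
Let $n\to\infty$ and let $f$ depend on $n$. Suppose that for every $A$, uniformly for $t$ and $k\le k'$ in $[n-A\sqrt n,n+A\sqrt n]$,
\[
U_f(t)\to1,\qquad f(k')\ge(1-o(1))f(k)-o(1).
\]
Then $f(n)\to1$.
\end{lemma}
\begin{proof}
For $t=n+A\sqrt n$ and large $n$, the variable $N_t$ lies in $[n,n+2A\sqrt n]$ with probability at least $1-2A^{-2}$. Hence $(1-2A^{-2})\limsup f(n)\le1$. For $t=n-A\sqrt n$, \eqref{eq:tilt} with $a=\pm1$ shows that the event $\abs{N_t-t}>A\sqrt n$ eventually contributes at most $4e^{-A}$ to $U_f(t)$. Hence $\liminf f(n)\ge1-4e^{-A}$. Let $A\to\infty$.
\end{proof}

\begin{lemma}\label{lem:liouville}
Suppose that $f(k)/U_f(k)\to1$ as $k\to\infty$, uniformly over a family of sequences $f$. Then $U_f(t+s)/U_f(t)\to1$ as $t\to\infty$, uniformly over this family and $0\le s\le\sqrt t$.
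\end{lemma}
\begin{proof}
Take a sequence of pairs $(f,t)$ with $t\to\infty$, and put $G_t(a)=U_f(te^{a/\sqrt t})/U_f(t)$. For fixed $a$ and $t'=te^{a/\sqrt t}$,
\begin{equation}\label{eq:super}
U_f(t')\ge(1-o(1))\,\EE\big[U_f(N_{t'});\,N_{t'}\ge t/2\big].
\end{equation}
Moreover, $\sqrt t\log(N_{t'}/t)$ converges in law to $a+\xi$, where $\xi$ is standard normal. Taking $a=0$, we see that the infimum of $G_t$ over any fixed interval stays bounded. By \eqref{eq:tilt}, $e^{a^2/2}G_t(a)$ is a non-negative convex function up to a factor $1+o(1)$. Therefore the $G_t$ are locally bounded, and a subsequence converges locally uniformly to a continuous $G\ge0$ with $G(0)=1$.

By \eqref{eq:super} and Fatou's lemma, $G(a)\ge\EE G(a+\xi)$. So $G$, evaluated along a Gaussian random walk, is a non-negative supermartingale and converges almost surely. That walk visits every interval infinitely often, whence $G\equiv1$.
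\end{proof}

\section{Square-root insensitivity}
Throughout this section $n\to\infty$ along a sequence for which
\begin{equation}\label{eq:loc1}
\log\omega(n)=o(\sqrt n).
\end{equation}
For fixed $\epsilon\in(0,1)$ we define $\lambda$ and $z_1$ by
\[
\psi(\lambda)=\epsilon/\sqrt n,\qquad z_1=\epsilon\sqrt n/(8\lambda).
\]

\begin{lemma}\label{lem:mono}
Let $(Z_t,F)$ be $(1+T_t,q)$ or, at integer times, $(\sigma_t,h)$. Uniformly in $x\in\RR^d$ and $n/2\le t\le2n$,
\begin{equation}\label{eq:z1}
\EE\big[Z_t^{-d/2};Z_t>z_1\big]=e^{-o(\sqrt n)},\qquad \EE\big[g(x,Z_t);Z_t\le z_1\big]=o(F(x,t)).
\end{equation}
For every $A$ we have $F(x,t+s)\ge(1-o(1))F(x,t)$, uniformly also in $0\le s\le A\sqrt n$.
\end{lemma}
\begin{proof}
By \eqref{eq:chi}, for large $n$,
\[
\PP(Z_t\le z_1)\le e^{\lambda z_1}\EE e^{-\lambda Z_t}\le e^{-\epsilon\sqrt n/8}.
\]
By Lemma \ref{lem:basic}, $\EE Z_t^{-d/2}\ge c\,\omega(n)^{2K}$, and the first assertion follows. For $1\le z\le z_1<z'$ we have $g(x,z')\ge(z')^{-d/2}g(x,z)$. Thus $g(x,z)\le e^{o(\sqrt n)}F(x,t)$ on $[1,z_1]$, which gives the second assertion.

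For $z>z_1$ and large $n$, \eqref{eq:gmono} gives $g(x,z+y)\ge e^{-\lambda y}g(x,z)$. By independence of increments, $F(x,t+s)\ge(1-o(1))e^{-2A\epsilon}F(x,t)$, and $\epsilon$ is arbitrary.
\end{proof}

The reverse inequality is the main result of this section.

\begin{theorem}\label{thm:insens}
Let $(x,n)$ vary so that $n\to\infty$, \eqref{eq:loc1} holds, and
\begin{equation}\label{eq:loc2}
q(x,4n)\le e^{o(\sqrt n)}q(x,n).
\end{equation}
Then for every $A>0$ we have $q(x,t)\sim q(x,n)$ uniformly in $\abs{t-n}\le A\sqrt n$.
\end{theorem}
\begin{proof}
Put $t=n+A\sqrt n$. By Lemma \ref{lem:mono}, it suffices to show that
\begin{equation}\label{eq:goal}
q(x,t-2A\sqrt n)\ge(1-o(1))q(x,t).
\end{equation}
From \eqref{eq:q1}, \eqref{eq:loc1} and \eqref{eq:loc2} we get
\begin{equation}\label{eq:2t}
q(x,2t)\le e^{o(\sqrt n)}q(x,t).
\end{equation}
Let $Z=1+T_t$ and $Y=T_{2t}-T_t$. Let $\PP^*$ be the probability measure with density $g(x,Z)/q(x,t)$ with respect to $\PP$.

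\begin{claim}\label{cl:1}
$\PP^*\big(Z\le\max\{z_1,\norm{x}/\sqrt\lambda\}\big)\to0$.
\end{claim}
By \eqref{eq:z1}, $\PP^*(Z\le z_1)\to0$. Suppose that $z_1<Z\le\norm{x}/\sqrt\lambda$ and $1+Y>z_1$. Then $Y\ge z_1/2$, so $Z^{-1}-(Z+Y)^{-1}\ge z_1/(3Z^2)$ and
\[
g(x,Z+Y)\ge(1+Y)^{-d/2}e^{\lambda z_1/6}g(x,Z).
\]
By independence and \eqref{eq:z1},
\[
q(x,2t)\ge e^{\epsilon\sqrt n/48-o(\sqrt n)}\,q(x,t)\,\PP^*\big(z_1<Z\le\norm{x}/\sqrt\lambda\big).
\]
The claim now follows from \eqref{eq:2t}.

Let $\ell=\lfloor\sqrt n/(2A)\rfloor$. Let $\Delta_1,\dots,\Delta_{2\ell}$ be the increments of $T$ over consecutive intervals of length $t/\ell\in[2A\sqrt n,3A\sqrt n]$. Call $\Delta_i$ \emph{large} if $\lambda\Delta_i>\sqrt\epsilon$. The probability of this event is at most
\[
\frac{(t/\ell)\psi(\lambda)}{1-e^{-\sqrt\epsilon}}\le\eta:=6A\sqrt\epsilon .
\]
We take $\epsilon$ so small that $\eta\le1/2$.

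\begin{claim}\label{cl:2}
$\PP^*(\Delta_\ell\text{ is large})\le2\eta+o(1)$.
\end{claim}
Let $H$ be the number of large increments among the first $\ell$. Let $E_k$ be the event that, among the first $\ell$, exactly $\Delta_1,\dots,\Delta_k$ are large. Let $E$ be the event that none of the last $\ell$ is large. Exchangeability of all $2\ell$ increments and \eqref{eq:gmono} give
\[
q(x,2t)\ge\sum_{k=0}^\ell\binom{2\ell}k\,\EE[g(x,Z);E_k]\ \EE\big[(1+Y)^{-d/2};E\big].
\]
Conditioning on $E$ makes $Y$ stochastically smaller, so the last factor is at least $(1-\eta)^\ell\omega(t)$. Since $\binom{2\ell}k\ge2^k\binom\ell k$, we obtain
\[
q(x,2t)\ge(1-\eta)^\ell\,\omega(t)\,q(x,t)\,\EE^*2^H .
\]
By \eqref{eq:2t} and Jensen's inequality, $\EE^*H/\ell\le-\log_2(1-\eta)+o(1)\le2\eta+o(1)$. The first $\ell$ increments are exchangeable under $\PP^*$, and the claim follows.

Outside the events in the two claims, for large $n$,
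\[
\Delta:=T_t-T_{t-2A\sqrt n}\le\Delta_\ell\le\sqrt\epsilon/\lambda\le Z/2 ,
\]
and $\partial_z\log g(x,z)\le\norm{x}^2/(2z^2)\le2\lambda$ for $z\ge Z/2$. Hence $g(x,Z-\Delta)\ge e^{-2\sqrt\epsilon}g(x,Z)$ there, and
\[
q(x,t-2A\sqrt n)\ge e^{-2\sqrt\epsilon}\big(1-2\eta-o(1)\big)q(x,t).
\]
Letting $\epsilon\to0$ proves \eqref{eq:goal}.
\end{proof}

\section{Asymptotics of transition functions}\label{sec:asymp}
In this section $S\in\scrS_\kappa$ with $\kappa\in\{3,4\}$, and $\psi$ is any function of the form \eqref{eq:psi}.

\subsection{Comparison with Gaussian mixtures}
\begin{lemma}\label{lem:transfer}
For every $\epsilon>0$ there are $c,R>0$ such that, for $x\in\ZZ^d$ and $t,n\ge\max\{1,R-\norm{x}\}$,
\begin{align}
\abs{u(x,t)-q(x,t)}&\le\epsilon q(x,t)+\epsilon e^{-c\norm{x}^\delta}\omega(t),\label{eq:uq}\\
\abs{p_\psi(x,n)-h(x,n)}&\le\epsilon h(x,n)+\epsilon e^{-c\norm{x}^\delta}\min\{\omega(n),h(0,n)\}.\label{eq:ph}
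\end{align}
In \eqref{eq:uq} one may replace $u(x,t)$ by $q(y,t)$ with $y\in x+[0,1]^d$, or by $\EE g(x,T_t)$ if $x\ne0$.
\end{lemma}
\begin{proof}
We use \eqref{eq:mix} and Lemma \ref{lem:llt} with a large $M\ge2$. For $s\ge s_0$, the ratios of $g(x,s)$ and $g(y,1+s)$ to $g(x,1+s)$ are $1+O(1/M)$. So on $\{T_t\ge s_0\}$ and on $\{\sigma_n\ge s_0,\,V_n\ge M\}$, the kernels being compared have relative difference at most $\epsilon$.

On $\{T_t<s_0\}$ and $\{\sigma_n<s_0\}$ all the kernels are at most $Ce^{-2c\norm{x}^\delta}$, for some $c>0$. We have $\PP(T_t<s_0)\le Cs_0^{d/2}\omega(t)$ and $\PP(\sigma_n<s_0)\le Cs_0^{d/2}h(0,n)$. The latter event is empty unless $n\le s_0$. In that case \eqref{eq:chi} and \eqref{eq:q2} also give
\[
\PP(\sigma_n<s_0)\le e\,\EE e^{-V_n/s_0}\le4e^{1-n\psi(1/s_0)}\le Cs_0^{d/2}\omega(n).
\]
These bounds suffice for large $x$. For bounded $x$ both probabilities decay exponentially in time, which suffices by Lemma \ref{lem:basic}.

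The remaining event $\{\sigma_n\ge s_0,\,V_n<M\}$ is empty unless $n\ge\norm{x}^\beta$. Its probability is at most $e^M(\EE e^{-W})^n$. After decreasing $c$, it is absorbed in the same way.
\end{proof}

Call a sequence $(x,t)$ with $x\in\ZZ^d$ and $t\to\infty$ \emph{admissible} if either $x$ is bounded, or $\norm{x}\to\infty$ and $q(x,t)\ge\omega(t)e^{-o(\norm{x}^\delta)}$. By Lemma \ref{lem:transfer} and \eqref{eq:q3}, along such a sequence
\begin{equation}\label{eq:adm}
u(x,t)\sim q(x,t)\sim q(y,t),\qquad p_\psi(x,t)=(1+o(1))h(x,t)+o(q(x,t)).
\end{equation}
Here $y\in x+[0,1]^d$, and $t$ is an integer in the last formula.

\begin{theorem}\label{thm:local}
If $(x,n)$ is admissible and satisfies \eqref{eq:loc1} and \eqref{eq:loc2}, then $p_\psi(x,n)\sim q(x,n)$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:insens}, applied at $x$ and at $0$, gives $q(x,t)\sim q(x,n)$ and $\omega(t)\sim\omega(n)$ for $t=n+O(\sqrt n)$. So every such sequence $(x,t)$ is admissible. By \eqref{eq:adm} and Lemma \ref{lem:mono} for $h$, the sequences $f(k)=p_\psi(x,k)/q(x,n)$ satisfy the hypotheses of Lemma \ref{lem:depo}.
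\end{proof}

The next result contains Theorem \ref{thm:B}. Its last part gives a global formula which does not require \eqref{eq:A1}.

\begin{theorem}\label{thm:zones}
\leavevmode
\begin{enumerate}
\item If $n\to\infty$ and $\log q(x,n)=o(n^\gamma)$, then $p_\psi(x,n)\sim q(x,n)$.
\item If $\norm{x}\to\infty$ and $n\psi(\norm{x}^{-2})^2=o(\norm{x}^dj(x))$, then $p_\psi(x,n)\sim nj(x)$.
\item If $\log j(x)=o(\norm{x}^\delta)$ at infinity, then $p_\psi(x,n)\sim h(x,n)$ as $n+\norm{x}\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Conditions \eqref{eq:loc1} and \eqref{eq:loc2} hold because $q(x,t)\le g(0,1)\omega(t)\le g(0,1)$. By \eqref{eq:q3},
\[
\log\frac{\omega(n)}{q(x,n)}\le C+\min\Big\{o(n^\gamma),\frac{\norm{x}^2}n\Big\}.
\]
The minimum is at most the geometric mean with weights $1/(1+\gamma)$ and $\gamma/(1+\gamma)$, which is $o(\norm{x}^\delta)$. So Theorem \ref{thm:local} applies.

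(2) Combine Lemma \ref{lem:polya} with \eqref{eq:ph}. The additive error is negligible, since $\norm{x}^{-d-4}\le\norm{x}^{-d}\psi(\norm{x}^{-2})^2=o(j(x))$.

(3) By \eqref{eq:gmono}, $h(x,n)\ge h(x,1)\,\EE(1+\sigma_{n-1})^{-d/2}\ge c\,h(x,1)h(0,n)$. The form of the density of $W$ gives
\[
h(x,1)\ge c\int_{[1,\infty)}g(x,t)\,\nu({\rm d}t)\ge cj(x)-Ce^{-\norm{x}^2/4}=e^{-o(\norm{x}^\delta)}.
\]
Now use \eqref{eq:ph}.
\end{proof}

\subsection{The uniform asymptotic}
Consider the auxiliary condition
\begin{equation}\label{eq:H}
\log q(x,1)=o(\norm{x}^\delta),\qquad\norm{x}\to\infty .
\end{equation}

\begin{theorem}\label{thm:uniform}
\leavevmode
\begin{enumerate}
\item Under \eqref{eq:H}, the asymptotic \eqref{eq:U} holds if and only if \eqref{eq:A1} and \eqref{eq:A2} hold.
\item If $\kappa=4$, then \eqref{eq:A1} and \eqref{eq:A2} imply \eqref{eq:H}.
\item If $\kappa=4$ and
\begin{equation}\label{eq:generic}
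\EE\sprod{\xi}{S_1}^4\neq3\psi'(0+)\sprod{Q\xi}{\xi}^2\quad\text{for some }\xi\neq0,
\end{equation}
then \eqref{eq:U} implies \eqref{eq:H}.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:generic} holds for every walk if $\psi'(0+)=\infty$. For the simple random walk it holds for every $\psi$. Indeed, $\sprod{\xi}{S_1}=\pm1$ for $\xi=(1,\dots,1)$, while $\psi'(0+)>1$. So the theorem contains the first assertion of Theorem \ref{thm:A}. We do not know whether \eqref{eq:generic} can be omitted for other walks.

\begin{proof}
(1) By \eqref{eq:q1}, $q(x,t)\ge\omega(t)q(x,1)$ for $t\ge1$. So under \eqref{eq:H} every sequence with $t\to\infty$ has an admissible subsequence. Sufficiency now follows from Theorem \ref{thm:local} and Lemma \ref{lem:basic}.

Conversely, \eqref{eq:U} and \eqref{eq:adm} give $p_\psi(x,n)\sim u(x,n)$ uniformly on $\ZZ^d$. By Lemma \ref{lem:liouville} and \eqref{eq:adm}, $q(y,t+s)\sim q(y,t)$ uniformly in $y\in\RR^d$ and $0\le s\le\sqrt t$. Applying this $\lceil\sqrt t\rceil$ times, we get
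\[
\sup_{y\in\RR^d}\Big|\log\frac{q(y,2t)}{q(y,t)}\Big|=o(\sqrt t).
\]
This gives \eqref{eq:A2}. At $y=0$, summation over dyadic times gives $\log\omega(t)=o(\sqrt t)$, that is, \eqref{eq:A1}. The argument at the origin does not use \eqref{eq:H}. Hence \eqref{eq:U} always implies \eqref{eq:A1}.

(2) Fix a large integer $t_0$. Iterating \eqref{eq:A2} gives $q(x,t)\le e^{o(\sqrt t)}q(x,t_0)$ for $t=2^it_0\to\infty$. Given $M$, choose such a $t$ in $[M\norm{x}^{4/3},2M\norm{x}^{4/3}]$. By \eqref{eq:q3} and \eqref{eq:A1},
\[
q(x,t_0)\ge\exp\big\{-(M^{-1}+o(1))\norm{x}^{2/3}\big\}.
\]
Since $M$ is arbitrary, \eqref{eq:H} follows from the second inequality in \eqref{eq:q1}.

(3) Suppose that \eqref{eq:U} holds and \eqref{eq:H} fails. We know that \eqref{eq:A1} holds. For large $t$, the probability that $N_t\in[t+\sqrt t,t+2\sqrt t]$ is bounded below. Thus \eqref{eq:U}, Lemma \ref{lem:mono} and \eqref{eq:uq} give, for $x\in\ZZ^d$,
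\[
c\,q(x,t+\sqrt t)\le u(x,t)\le2q(x,t)+e^{-c\norm{x}^{2/3}} .
\]
Let $t_0$ be a large integer and $t_{i+1}=t_i+\sqrt{t_i}$, so that $t_i$ is of order $i^2$. Then
\[
q(x,t_i)\le C^i\big(q(x,t_0)+e^{-c\norm{x}^{2/3}}\big).
\]
By \eqref{eq:q1} and radial monotonicity, the failure of \eqref{eq:H} gives lattice points $x\to\infty$ with $q(x,t_0)\le e^{-c\norm{x}^{2/3}}$. Take $i=\lfloor\eta\norm{x}^{2/3}\rfloor$ with a small $\eta>0$, and $n=\lfloor t_i\rfloor$. Then $n$ is of order $\norm{x}^{4/3}$, and $q(x,n)\le e^{-4c_1\sqrt n}$ for some $c_1>0$. From now on $n$ runs along this sequence.

Choose $B$ with $\norm{x}^2/(2Bn)\le2c_1\sqrt n$. Then
\begin{equation}\label{eq:tail}
\EE\big[(1+T_n)^{-d/2};T_n>Bn\big]\le Ce^{-2c_1\sqrt n}.
\end{equation}
If $\psi'(0+)>B$, then $\PP(T_n\le Bn)$ decays exponentially, and \eqref{eq:tail} contradicts \eqref{eq:A1}. So $m:=\psi'(0+)$ is finite, and $n\nu((Bn,\infty))\to0$.

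Write $T=T'+T''$, where $T''$ collects the jumps larger than $Bn$. Then $\EE e^{yT_n'}=e^{n\Psi_n(y)}$ with
\[
\Psi_n(y)=by+\int_{(0,Bn]}(e^{ys}-1)\,\nu({\rm d}s).
\]

\begin{claim}\label{cl:3}
There is $a>0$ such that $\Psi_n'(y)\to m$ uniformly in $0\le y\le a/(2\sqrt n)$. Moreover, $\int_{(Bn,\infty)}s^{-d/2}\nu({\rm d}s)\le e^{-c_1\sqrt n}$ for large $n$.
\end{claim}
By Jensen's inequality, $\EE(1+T'_n)^{-d/2}\ge(1+mn)^{-d/2}$. Restricting \eqref{eq:tail} to the event that $T''$ has exactly one jump in $[0,n]$ gives the second assertion.

Next restrict \eqref{eq:tail} to $\{T_n''=0\}$. At its first passage over $Bn$, the process $T'$ is at most $2Bn$. By the strong Markov property, the left side of \eqref{eq:tail} is therefore at least $cn^{-d}\PP(T_n'>Bn)$. Using that property again,
\[
\PP(T'_n>2kBn)\le\PP(T_n'>Bn)^k\le e^{-kc_1\sqrt n},\qquad k\in\NN .
\]
For $a=c_1/(4B)$ this gives $\EE e^{aT_n'/\sqrt n}\le2e^{c_1\sqrt n/2}$. So $\sqrt n\,\Psi_n(a/\sqrt n)$ is bounded. Now
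\[
\Psi_n'\Big(\frac a{2\sqrt n}\Big)\le b+\int_{(0,L\sqrt n]}se^{as/(2\sqrt n)}\nu({\rm d}s)
+\sqrt n\,\Psi_n\Big(\frac a{\sqrt n}\Big)\sup_{v>L}\frac{ve^{av/2}}{e^{av}-1}.
\]
For fixed $L$, the sum of the first two terms tends to $m$ by dominated convergence. The third is small for large $L$. Since $\Psi_n'$ is increasing and $\Psi_n'(0)\to m$, the claim follows.

We reach a contradiction by comparing exponential moments. Let $q^\circ(x)=\EE[g(x,1+T_n);T_n''=0]$. Let $p^\circ(x)$ be defined like $p_\psi(x,n)$, but with $\nu$ restricted to $(0,Bn]$ in \eqref{eq:ck}. Since $\varrho_s(x)\le Cs^{-d/2}$, Claim \ref{cl:3} gives
\begin{equation}\label{eq:discard}
0\le q(x,n)-q^\circ(x)\le Cne^{-c_1\sqrt n},\qquad 0\le p_\psi(x,n)-p^\circ(x)\le Cne^{-c_1\sqrt n}.
\end{equation}
Put $y=\sprod{Q\theta}{\theta}/2$. For $y\le a/(4\sqrt n)$,
\begin{equation}\label{eq:mgf}
\begin{aligned}
\sum_{x\in\ZZ^d}e^{\sprod\theta x}p^\circ(x)&=\big(1+\Psi_n(\Lambda(\theta)-1)+o(1/n)\big)^n,\\
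\sum_{x\in\ZZ^d}e^{\sprod\theta x}q^\circ(x)&\sim e^{n\Psi_n(y)} .
\end{aligned}
\end{equation}
The second formula uses $\sum_xe^{\sprod\theta x}g(x,s)=e^{sy}(1+O(e^{-cs}))$ for $s\ge1$, which follows by Poisson summation. Both sums lie between $1-o(1)$ and $Ce^{2mny}$.

Take $\xi$ from \eqref{eq:generic} with $\sprod{Q\xi}{\xi}=1$, and put $\mu=\EE\sprod{\xi}{S_1}^4$. Let $\theta=An^{-1/4}\xi$ with a small fixed $A>0$. Let $(\xi_i)$ be a basis orthonormal for the form $Q$, so that $\norm{x}^2=\sum_i\sprod{\xi_i}x^2$. Apply the upper bound above at the points $\theta\pm An^{-1/4}\xi_i$. It shows that the region $\norm{x}>n^{3/4}$ contributes at most
\[
C\exp\big\{(4mA^2-Ad^{-1/2})\sqrt n\big\}=o(1)
\]
to either sum in \eqref{eq:mgf}. On the ball $\norm{x}\le n^{3/4}$ we have $e^{\sprod\theta x}\le e^{A\sqrt n}$, so the errors \eqref{eq:discard} contribute $o(1)$ if $A<c_1$. Consequently, the uniform equivalence of $p_\psi(\cdot,n)$ and $q(\cdot,n)$ on this ball forces the ratio of the two sums to tend to $1$.

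However, $y=A^2/(2\sqrt n)$ and $\Lambda(\theta)-1=y+\mu A^4/(24n)+o(1/n)$. By Claim \ref{cl:3}, the logarithm of the ratio equals
\[
n\big(\Psi_n(\Lambda(\theta)-1)-\Psi_n(y)\big)-\frac n2\Psi_n(y)^2+o(1)=\frac{mA^4}{24}(\mu-3m)+o(1).
\]
As $\mu\ne3m$, this is a contradiction.
\end{proof}

\begin{remark}\label{rem:sharp}
If $\nu$ has bounded support, the conclusions of Claim \ref{cl:3} hold trivially. For the simple random walk, the last part of the proof then shows that $p_\psi\sim q$ fails within the ball $\norm{x}\le n^{3/4}$. By \eqref{eq:q3}, $q(x,n)\ge e^{-C\sqrt n}$ on this ball. So Theorem \ref{thm:B}(1) is sharp.
\end{remark}

The following corollary completes the proof of Theorem \ref{thm:A}.

\begin{corollary}\label{cor:doubling}
Let $S\in\scrS_3$ and suppose that $j(x)\le Cj(2x)$ for $\norm{x}\ge1$. Then $p_\psi(x,n)\sim q(x,n)$ as $n+\norm{x}\to\infty$ if and only if \eqref{eq:A1} holds.
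\end{corollary}
\begin{proof}
Necessity was shown above. Assume \eqref{eq:A1}. The function $j$ decays at most polynomially. By Lemma \ref{lem:llt} and \eqref{eq:onestep}, for fixed $y$ and large $x$ both $p_\psi(x,1)$ and $j(x+y)$ equal
\[
(1+O(\epsilon))\int_{[s_0,\infty)}g(x,s)\,\nu({\rm d}s)+O\big(e^{-c\norm{x}^\delta}\big).
\]
Hence $p_\psi(x-y,1)\sim j(x)$ for each $y\in\ZZ^d$. One of $n$ steps leading to $x$ has norm at least $\norm{x}/n$. So for some $L$ and all $\norm{x}\ge1$,
\[
p_\psi(x,n)\le n\sup_{\norm{y}\ge\norm{x}/n}p_\psi(y,1)\le Cn^Lj(x).
\]
Split the sum $\sum_yp_\psi(y,n)p_\psi(x-y,1)$ according to which of $\norm{y}$ and $\norm{x-y}$ is larger. Induction and dominated convergence give $p_\psi(x,n)\sim nj(x)$ for fixed $n$.

Therefore $u(x,t)\sim tj(x)$ for fixed $t$, and $u(x,t)\le Ct^Lj(x)$ for $t\ge1$. By \eqref{eq:uq} the same holds for $q$. This settles the case of bounded $n$. By radial monotonicity it also gives \eqref{eq:H} and
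\[
q(x,2t)\le Ct^Lq(x,1)\le Ct^Lq(x,t)/\omega(t),\qquad x\in\RR^d,\ t\ge1.
\]
So \eqref{eq:A2} holds, and Theorem \ref{thm:uniform}(1) applies.
\end{proof}

\begin{remark}\label{rem:examples}
Let $S$ be the simple random walk and $b=0$.

If $\nu({\rm d}s)=cs^{-1}(\log s)^{-1-\zeta}\ud s$ on $(2,\infty)$ with $\zeta>0$, then $j$ is regularly varying and $\psi(\lambda)$ is of order $\abs{\log\lambda}^{-\zeta}$ at zero. So \eqref{eq:U} holds exactly for $\zeta>1$. Theorem \ref{thm:zones}(3) applies for every $\zeta>0$.

If $\nu({\rm d}s)=c(1+s)^{-3}e^{-s^\zeta}\ud s$ with $0<\zeta<1$, then \eqref{eq:U} holds exactly for $\zeta<1/2$. To see this, let $f$ be the normalized density of $\nu$, and let $Y=X_1+\dots+X_{k-1}$ with independent $X_i$ of density $f$. Singling out the largest of $k$ summands gives $f^{*k}\le k^4f\,\EE e^{Y^\zeta}$. We have
\[
Y^\zeta\le k^\zeta+\sum_i\min\{k^{\zeta-1}X_i,X_i^\zeta\},\qquad \EE\big[X_1e^{X_1^\zeta}\big]<\infty .
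\]
Hence $f^{*k}\le e^{Ck^\zeta}f$, and $q(x,t)\le e^{Ct^\zeta}q(x,1)$ for $t\ge1$. Condition \eqref{eq:A1} is clear, and \eqref{eq:A2} follows for $\zeta<1/2$. For $\zeta\ge1/2$, the same bound on $f^{*k}$ gives $q(x,1)\le Ce^{-c\norm{x}^{2/3}}$, so \eqref{eq:H} fails.
\end{remark}

\section{Random walks of finite variance}\label{sec:variance}
In this section $S\in\scrS_2$, and $\psi$ varies regularly at zero with index $\alpha/2\in(0,1)$. By Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{bgt},
\[
\nu((s,\infty))\sim\psi(1/s)/\Gamma(1-\alpha/2),\qquad s\to\infty.
\]
Also $\nu((s,\infty))\le2\psi(1/s)$ for all $s$, and $\psi(v\lambda)\le v\psi(\lambda)$ for $v\ge1$. Dominated convergence therefore gives
\begin{equation}\label{eq:jJ}
j(x)=\int_0^\infty\partial_sg(x,s)\,\nu((s,\infty))\ud s\sim A_{d,\alpha}J(x),\qquad\norm{x}\to\infty.
\end{equation}

Define $a_n$ by $n\psi(a_n^{-2})=1$. Laplace transforms show that $\tau_n/a_n^2$ converges in law to a one-sided stable variable. By the central limit theorem, $S_n^\psi/a_n$ converges to the stable law with characteristic function $\exp\{-(\sprod{Q\xi}{\xi}/2)^{\alpha/2}\}$. Its density $f_\alpha$ is continuous and positive. The walk $S^\psi$ is aperiodic, since $p_\psi(\cdot,1)>0$. Uniformly in $x$,
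\begin{equation}\label{eq:stable}
a_n^dp_\psi(x,n)=f_\alpha(x/a_n)+o(1),\qquad a_n^dq(x,n)=f_\alpha(x/a_n)+o(1).
\end{equation}
The first formula is the local limit theorem for aperiodic lattice walks attracted to a stable law \cite{rv}. The second follows by Fourier inversion and Potter's bounds \cite[Theorem 1.5.6]{bgt}.

We need a standard truncation bound of Hoffmann-J{\o}rgensen type.

\begin{lemma}\label{lem:trunc}
Let $X$ be a random walk on $\ZZ^d$ in discrete or continuous time. The probability that $X_t=x$ and that no step up to time $t$ has norm greater than $y$ is at most
\[
2\sup_z\PP\big(X_{\lfloor t/2\rfloor}=z\big)\ \PP\Big(\sup_{s\le t}\norm{X_s}>y\Big)^{\lfloor\norm{x}/(4y)\rfloor}.
\]
\end{lemma}
\begin{proof}
Cut the path at time $\lfloor t/2\rfloor$. One of the two pieces has displacement at least $\norm{x}/2$. Given that piece, the other has a prescribed displacement, which accounts for the first supremum. Each exit from a ball of radius $y$ around the current position moves the walk by at most $2y$. So the piece with large displacement makes at least $\lfloor\norm{x}/(4y)\rfloor$ successive exits. Apply the strong Markov property.
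\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemma \ref{lem:polya} and \eqref{eq:jJ}, $q(x,n)\sim A_{d,\alpha}nJ(x)$ when $n\psi(\norm{x}^{-2})\to0$. So (1) implies (3). If $n\psi(\norm{x}^{-2})$ is bounded below and $n+\norm{x}\to\infty$, then $n\to\infty$ and $\norm{x}=O(a_n)$, and \eqref{eq:stable} applies. So (2) implies (1).

\emph{(3) implies (2).} Let $v=n\psi(\norm{x}^{-2})\to0$. Put $y=\norm{x}/(4L)$ with an integer $L>1+2d/\alpha$. By Doob's inequality, given $\tau$,
\[
\PP\Big(\max_{i\le n}\norm{S_i^\psi}>y\Big)\le\EE\min\{1,d\tau_n/y^2\}\le Cv .
\]
The same argument shows that $S^\psi_{n-1}/\norm{x}\to0$ in probability. Potter's bounds give $v\le C(a_n/\norm{x})^{\alpha/2}$. By Lemma \ref{lem:trunc} and \eqref{eq:stable}, paths with no step longer than $y$ contribute at most $Ca_n^{-d}v^L=o(nJ(x))$ to $p_\psi(x,n)$.

By the Bonferroni inequalities, the other paths contribute
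\[
n\,\EE\big[p_\psi(x-S^\psi_{n-1},1);\ \norm{x-S_{n-1}^\psi}>y\big],
\]
up to an error of at most
\[
n^2\,\PP\big(\norm{S_1^\psi}>y\big)\sup_{\norm{z}>y}p_\psi(z,1)\le CvnJ(x).
\]
By (3) and bounded convergence, the main term is asymptotic to $A_{d,\alpha}nJ(x)$.

It remains to prove that (3) and (4) are equivalent. We first rewrite both conditions. Below, $R$ and $R'$ range over $1,2,4,\dots$. Put
\[
w(x,R)=R^{2-d}\psi(R^{-2})\,\PP(\norm{S_1-x}\le R),\qquad \Sigma(x)=\sum_{R\le\norm{x}/2}w(x,R).
\]
Finite variance gives $\norm{x}^2\PP(\norm{S_1}\ge c\norm{x})\to0$. So for fixed $\eta>0$, the radii between $\eta\norm{x}$ and $\norm{x}/2$ contribute $o(J(x))$ both to $\Sigma(x)$ and to the integral in (4). Thus (4) means that $\Sigma(x)=o(J(x))$.

By \eqref{eq:llt2}, $\varrho_t(x)=g(x,t)+o(t^{-d/2})$ uniformly in $x$. Hence the integral of $\varrho_t(x)-g(x,t)$ against $\nu$ over $t>\eta^2\norm{x}^2$ is $o(J(x))$. The integral of $g(x,t)$ over the remaining $t$ is at most $C\eta^2J(x)$, because $g(x,t)\le Ct^2\norm{x}^{-d-4}$. By \eqref{eq:onestep} and \eqref{eq:jJ}, (3) means that
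\begin{equation}\label{eq:I}
\lim_{\eta\to0}\limsup_{x\to\infty}\frac{I_\eta(x)}{J(x)}=0,\qquad
I_\eta(x)=bp(x)+\int_{(0,\eta^2\norm{x}^2]}\varrho_t(x)\,\nu({\rm d}t).
\end{equation}
In the rest of the proof $Y_t=S_{N_t}$, $R\le\eta\norm{x}$ with $\eta$ small, and $t\in[R^2,4R^2)$. The $\nu$-measure of this interval is at most $C\psi(R^{-2})$. It is at least $c\psi(R^{-2})$ when $R$ exceeds a large constant $R_0$.

\emph{(3) implies (4).} Let $R>R_0$. Split $Y=Y'+Y''$, where $Y''$ collects the steps that lie within distance $R$ of $x$. The two parts are independent. The mean number of steps of $Y''$ up to time $t$ is $t\,\PP(\norm{S_1-x}\le R)=o(1)$. Hence, for $\norm{z}\le R$ and large $x$,
\[
\PP(Y_t'=z)\ge\varrho_t(z)-o(t^{-d/2})\ge cR^{-d}.
\]
Keeping only the event that $Y''$ makes exactly one step, we get
\[
\varrho_t(x)\ge cR^{2-d}\,\PP(\norm{S_1-x}\le R).
\]
So $I_\eta(x)\ge c\sum_{R_0<R\le\eta\norm{x}/2}w(x,R)$, with $c$ independent of $\eta$. The terms with $R\le R_0$ are bounded by a multiple of the first term of this sum. Thus $\Sigma(x)\le CI_\eta(x)+o(J(x))$, and (4) follows from \eqref{eq:I}.

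\emph{(4) implies (3).} By \eqref{eq:onestep},
\begin{equation}\label{eq:Iupper}
I_\eta(x)\le C\sum_{R\le\eta\norm{x}}\psi(R^{-2})\sup_{R^2\le t<4R^2}\varrho_t(x).
\end{equation}
Put $y=\norm{x}/(4d+8)$. By Lemma \ref{lem:trunc} and Doob's inequality, paths with no step longer than $y$ contribute at most $CR^{-d}(R/\norm{x})^{2d+4}$ to $\varrho_t(x)$. Their contribution to \eqref{eq:Iupper} is at most $C\eta J(x)$. The other paths contribute to $\varrho_t(x)$ at most
\begin{equation}\label{eq:big}
t\sum_{\norm{z}>y}p(z)\varrho_t(x-z).
\end{equation}

Now split $Y=Y'+Y''$, where $Y''$ collects the steps longer than $R$. Put $e_R=R^2\PP(\norm{S_1}>R)$. Finite variance gives $\sum_Re_R<\infty$. The law of $Y'_t$ is that of $Y_t$ conditioned on an event of probability at least $e^{-4e_R}$. So Lemma \ref{lem:trunc}, with a large multiple of $R$ as truncation level, gives
\[
\PP(Y_t'=z)\le CR^{-d}e^{-c\norm{z}/R}.
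\]
Moreover $\PP(Y_t''\ne0)\le4e_R$. Condition on $Y_t''$ and cover $\ZZ^d$ by balls of radius $R$. We find that \eqref{eq:big} is at most
\[
CR^{2-d}\sum_{\norm{z}>y}p(z)e^{-c\norm{x-z}/R}
+Ce_RR^{2-d}\sup_{x'\in\ZZ^d}\PP\big(\norm{S_1}>y,\ \norm{S_1-x'}\le R\big).
\]
For small $\eta$ we have $R\le y/4$, so only centres with $\norm{x'}\ge3y/4$ matter in the second term. Its contribution to \eqref{eq:Iupper} is at most
\[
C\sum_Re_R\cdot\sup_{\norm{x'}\ge3y/4}\Sigma(x')=o(J(x)).
\]
The sum in the first term is at most
\[
C\sum_{R\le R'\le\norm{x}/2}e^{-cR'/R}\,\PP(\norm{S_1-x}\le R')+e^{-c\norm{x}/R}\,\PP(\norm{S_1}>y).
\]
We have $R^{2-d}\psi(R^{-2})\le(\rho/R)^d\rho^{2-d}\psi(\rho^{-2})$ for $\rho\ge R$. Use this with $\rho=R'$ and $\rho=\norm{x}$, and sum over $R$. The contribution of the first term to \eqref{eq:Iupper} is then at most
\[
C\Sigma(x)+C\norm{x}^2\,\PP(\norm{S_1}>y)\,J(x)=o(J(x)).
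\]
This proves \eqref{eq:I}.
\end{proof}

\begin{remark}
If $d+\alpha<2$, condition (4) holds for every $S\in\scrS_2$, because the integral is at most $C\norm{x}^2\PP(\norm{S_1}\ge\norm{x}/2)J(x)$. If $d+\alpha>2$, the weight in (4) is integrable. In that case (4) holds whenever
\[
\PP(\norm{S_1}>\rho)=o\big(\rho^{-d}\psi(\rho^{-2})\big),\qquad\rho\to\infty.
\]
Here $o$ cannot be replaced by $O$. Indeed, (4) forces $p(x)=o(J(x))$, and one may put masses $cJ(x)$ at the points $x=(\pm2^i,0,\dots,0)$. In particular, for $\psi(\lambda)=\lambda^{\alpha/2}$ and $d+\alpha>2$, a finite moment of order $d+\alpha$ guarantees P\'olya's formula, and no moment of lower order does.
\end{remark}

\end{document}
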